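# Threshold-Based Opportunistic Beamforming Achieves the Sum Capacity of Feedback-Limited Vector Broadcast Channels to First Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines the first-order sum capacity of the ergodic Rayleigh fading vector broadcast channel when the base station collects $B$ nats of channel information per fading state from all users combined. The feedback policy, the number of users and the channel code are unrestricted, and the transmit antennas may be correlated. Firstly, it is shown that opportunistic beamforming along the eigenvectors of the correlation matrix, with an SINR threshold on each beam that is common to all users, comes within $o(\sqrt B)$ of the sum capacity. This holds at every fixed SNR, uniformly in the number of antennas and in their correlation. Secondly, the feedback-capacity tradeoff is found in closed form for uncorrelated antennas. A single threshold then serves all beams, and the ratio of the resulting rate to the capacity tends to one however the number of antennas varies with $B$. The converse rests on a central limit theorem for the interference that an arbitrary code produces on an arbitrarily selected channel.

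## I. INTRODUCTION

### A. Background and Motivation

A base station (BS) can use its antennas to serve several mobile users (MUs) at once only if it has channel state information (CSI). In a frequency-division system, this information consumes the uplink. There are two main ways to spend that resource. The MUs may quantize their channel vectors, from which the BS computes a precoder [4], [5]. Alternatively, the BS may fix orthonormal beams and look for MUs whose channels happen to fit them. The latter is opportunistic beamforming (OBF) [2], [3].

Samarasinghe, Inaltekin and Evans [1] found the best selective feedback policy for a BS that is committed to OBF. Each MU should compare its signal-to-interference-plus-noise ratio (SINR) with a threshold, and a common threshold is optimal under Rayleigh fading with two or more beams.

Whether the BS should use OBF at all is a different matter. Ravindran and Jindal [6] found that, for the same total feedback, zero-forcing with accurate reports from a few MUs performs far better. Both conclusions concern particular schemes, because the capacity under limited CSI has not been known. We ask: For a given total amount of feedback, what is the largest sum-rate over all feedback policies and all codes, and which policy attains it?

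### B. Contributions

We answer this question to first order for large budgets $B$. The optimal scheme is OBF with thresholds. The BS transmits along eigenvectors of the transmit correlation matrix and learns, for each beam, only the name of one MU whose SINR exceeds that beam's threshold. The name is charged to the budget. Vector quantization, dirty paper coding, rate splitting and interference alignment cannot improve on this scheme by more than $o(\sqrt B)$.

For $M$ uncorrelated antennas and power $P$, the result reads
$$C\sim\max\Big\{s\log(1+\tau):\ 0<s\le M,\ \ s^2\Big(\frac{\tau}{P}+\log(1+\tau)\Big)\le B\Big\},$$
uniformly in $M$. Here $s$ is the number of beams and $\tau$ is the common threshold.

The difficulty lies in the converse. The number of MUs is unbounded, feedback can give their channels arbitrary conditional laws, and the code can try to make the interference structured. We first show that all but $O(\sqrt B)$ MUs per slot can be replaced by one receiver without feedback. We then show that the remaining MUs see Gaussian interference, whatever the code. A majorization argument finally reduces the Gaussian problem to the rate formula of OBF.

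Section II reviews earlier work, and Section III formulates the problem. Section IV gives the reduction to few MUs. Section V states the main results and proves the optimality of threshold policies. Section VI treats uncorrelated antennas and discusses the scope of the results. Section VII concludes the paper.

## II. RELATED WORK

OBF was introduced in [2]. Sharif and Hassibi [3] showed that it matches the full-CSI scaling $M\log\log n$ in the number $n$ of MUs, and the effect of transmit correlation was studied in [7]. Threshold policies under a feedback constraint were designed in [8] and optimized in [1]. Quantized feedback was analyzed in [4]–[6]. These works evaluate or optimize given transmission schemes. The comparison in [6] picks the reporting MUs independently of their channels and leaves channel-dependent reporting aside.

The closest converse is due to Bayesteh and Khandani [9]. For fixed $M$ and $n\to\infty$, they found the order of feedback needed to approach the full-CSI sum capacity, without charging for the identities of the reporting MUs. Lapidoth, Shamai and Wigger [10] and Davoodi and Jafar [11] proved converses for arbitrary codes with imperfect CSI, at the level of high-SNR degrees of freedom. Limits on CSI compression are studied in [12]. To our knowledge, no earlier work identifies the first-order capacity under a total feedback budget at finite SNR.

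We borrow several tools. These are Neeman's extension of Borell's theorem [13], Talagrand's transport inequality [14], the telescoping identity of Csiszár and Körner [15], and Sato's cooperative bound [16]. Lemma 4 is a variational relative of the measure decompositions of Eldan [17] and El Alaoui and Montanari [18]. The two-copy computation in Section V-C comes from the theory of typical projections; see Reeves [19] and the references there. That theory takes the direction of projection to be Gaussian or uniform. Here the direction is a channel selected by feedback, which is why Lemma 5 is needed.

## III. SYSTEM MODEL AND PROBLEM FORMULATION

The BS has $M$ antennas and there are $n$ single-antenna MUs. In slot $t=1,\dots,N$, MU $k$ receives
$$Y_{k,t}=h_{k,t}^\dagger X_t+Z_{k,t},\qquad Z_{k,t}\sim\mathcal{CN}(0,1).$$
Noises and channel vectors are independent over $k$ and $t$. The channel vectors have law $\mathcal{CN}(0,\Lambda)$, where $\Lambda$ has eigenvalues $1\ge\lambda_1\ge\dots\ge\lambda_M>0$. The average power limit $P>0$ is fixed throughout.

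We work in the eigenbasis of $\Lambda$ and absorb $\Lambda^{1/2}$ into the input. The channel vectors then have law $\gamma=\mathcal{CN}(0,I)$, and the power constraint becomes
$$\frac1N\sum_t\mathsf E\big[X_t^\dagger\Lambda^{-1}X_t\big]\le P. \tag{1}$$
In particular, $\mathsf E|X_t|^2$ averages to at most $P$. Logarithms are natural. We identify $\mathbb C^M$ with $\mathbb R^{2M}$ through $\langle u,v\rangle=\operatorname{Re}u^\dagger v$.

*Definition 1:* A *feedback policy* is a conditional law of a finite-valued variable $W$ given $\boldsymbol H=(h_1,\dots,h_n)$, used independently in each slot. Its *load* is $I(W;\boldsymbol H)$.

The load is at most the average length of any description of $W$. The definition allows the MUs to cooperate freely in producing $W$.

MU $k$ wants a uniform message $U_k$ of rate $R_k$, and the messages are independent. The input $X^N$ is any function of the messages and of $W^N$. Each MU decodes from its outputs, all channel vectors and $W^N$. We study
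$$C(\Lambda,P,B)=\sup\sum_kR_k, \tag{2}$$
where the supremum is over $n$, policies of load at most $B$, and rates achievable with vanishing error probability.

*Definition 2:* A *design* is a pair $(\alpha,q)\in\mathbb R_+^M\times\mathbb R_+^M$. In its *threshold policy*, coordinate $i$ of $X$ carries an independent Gaussian stream of variance $q_i$. A MU with channel $h$ *qualifies* for beam $i$ if
$$\frac{q_i|h(i)|^2}{1+\sum_{j\ne i}q_j|h(j)|^2}\ge\tau_i:=\alpha_iq_i .$$
For each beam with $\tau_i>0$, the feedback names the qualifying MU of smallest index, if there is one.

As in [3], a MU qualifies for such a beam with probability
$$\pi_i=e^{-\alpha_i}\prod_{j\ne i}(1+\alpha_iq_j)^{-1}. \tag{3}$$
We therefore assign to a design the rate, power and feedback cost
$$\mathsf R=\sum_i\log(1+\alpha_iq_i),\qquad \mathsf P=\sum_j\frac{q_j}{\lambda_j},\qquad \mathsf F=\sum_i\Big[\alpha_i+\sum_j\log(1+\alpha_iq_j)\Big].$$

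Let $R^\star(\Lambda,P,B)$ be the supremum of the average of $\mathsf R$ over time-sharings of designs whose average $\mathsf P$ and $\mathsf F$ are at most $P$ and $B$. It is concave and nondecreasing in $(P,B)$. Since $\log(1+x)\le\sqrt x$, the Cauchy–Schwarz inequality and concavity give
$$R^\star\le\sqrt{PB},\qquad R^\star(\Lambda,P,(1+x)B)\le R^\star(\Lambda,P,B)+x\sqrt{PB}\quad(x\ge0). \tag{4}$$

## IV. REDUCTION TO SELECTIVE FEEDBACK

This section shows that every policy behaves like a selective one, in which few MUs matter in each slot. Put $\theta=\sqrt B\ge1$. Constants in $O(\cdot)$ depend only on $P$ and on any parameters shown as subscripts.

Fix a policy and a reliable sequence of codes. Let $\nu_k(w)$ be the law of $h_k$ given $W=w$, and put
$$b_k(w)=D(\nu_k(w)\|\gamma),\qquad b(w)=\sum_kb_k(w).$$
The prior is a product measure, so $\mathsf E\,b(W)\le B$. By Fano's inequality,
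$$R_k\le\tfrac1NI(U_k;h_k^N,Y_k^N\mid W^N)+o_N(1). \tag{5}$$
The right side involves only the marginals $\nu_k(w)$. We may therefore take all $h_{k,t}$ to be independent given $W^N$.

We use two standard facts. By [14], any law $\nu$ can be coupled with $\gamma$ so that
$$\mathsf E|h-g|^2\le D(\nu\|\gamma),\qquad h\sim\nu,\ g\sim\gamma. \tag{6}$$
Also, the chain rule gives, for any random variables [15],
$$I(U;A^N|V)-I(U;A'^N|V)=\sum_t\big[I(U;A_t|V_t)-I(U;A'_t|V_t)\big], \tag{7}$$
where $V_t=(V,A'_1,\dots,A'_{t-1},A_{t+1},\dots,A_N)$.

### A. A Reference Receiver

Let $g_1,\dots,g_\ell$ be independent with law $\gamma$. We say that they *hit* a set $\mathcal A$ if $|\mathcal J|^{-1/2}\sum_{j\in\mathcal J}g_j\in\mathcal A$ for some nonempty $\mathcal J\subseteq\{1,\dots,\ell\}$. A receiver whose antennas have these channels can then synthesize a single antenna with unit noise and a channel in $\mathcal A$.

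*Lemma 1:* If $\ell\ge100\log(1/\gamma(\mathcal A))$, the probability of not hitting $\mathcal A$ is at most $e^{-\ell/32}$.

*Proof:* See Appendix A. ∎

For an integer $r\ge2$, the *reference receiver of order $r$* draws an integer $J\ge0$ with $\Pr(J\ge j)=4^{-j}$. It uses $\ell=400\cdot2^Jr$ antennas with fresh channels of law $\gamma$, so $\mathsf E\ell=600r$. Let $\Gamma$ denote its channels and outputs. The next lemma says that it dominates any MU outside a rare event.

*Lemma 2:* Let $D(\nu\|\gamma)=b<\infty$. There is a set $E$ whose probability $\pi=\nu(E)$ is at most $4b/r$ and has binary entropy at most $8b/r$, with the following property. If $\pi<1$, then for every pair $(U,X)$,
$$\int I(U;h^\dagger X+Z)\,\nu(dh\mid E^c)\le I(U;\Gamma)+70\,b\,r\,e^{-10r}\,\mathsf E|X|^2. \tag{8}$$

*Proof:* See Appendix A. ∎

### B. Flagged Users

Fix $\epsilon\in(0,1]$. In slot $t$, use a reference receiver of order $r_t=\lceil2+\epsilon\sqrt{b(W_t)}\rceil$, with output $\Gamma_t$. *Flag* the pair $(k,t)$ if $h_{k,t}$ lies in the set $E$ of Lemma 2 for $\nu_k(W_t)$ and $r_t$.

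Let $V$ consist of $W^N$ and all flags. It is independent of the messages. Given $V$, the flagged channels are independent of each other and of the messages. Let $b_{k,t}$ be their divergences from $\gamma$.

Let $u_t$ be the number of flags in slot $t$, and let $\beta_t$ be the sum of the corresponding $b_{k,t}$. Let $O_k$ collect the channels and outputs of MU $k$ in its flagged slots.

*Theorem 1:* We have
$$\sum_kR_k\le\frac1N\sum_kI(U_k;\Gamma^N,O_k\mid V)+\frac P{\epsilon^2}+o_N(1), \tag{9}$$
$$\mathsf Eu_t^2\le\frac{20B}{\epsilon^2},\qquad \mathsf E\beta_t\le B+\frac{8\theta}\epsilon,\qquad I(X^N;\Gamma^N|V)\le600N(3+\epsilon\theta)\sqrt P. \tag{10}$$

*Proof:* Apply (7) conditionally on $W^N$, with $A_t=(h_{k,t},Y_{k,t})$. Let $A'_t$ consist of $\Gamma_t$, the flag of $(k,t)$ and, if that pair is flagged, $A_t$. Conditioning on $V_t$ changes the law of $(U_k,X_t)$ but not the channels of slot $t$, so (8) bounds each term.

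Summed over $k$, the error in slot $t$ is at most
$$70\,\mathsf E\big[b(W_t)r_te^{-10r_t}|X_t|^2\big]\le\epsilon^{-2}\mathsf E|X_t|^2,$$
because $b(W_t)\le r_t^2/\epsilon^2$. The flags are independent of the messages, and those of other MUs are irrelevant given $W^N$. With (5), this proves (9).

Given $W_t$, the flags of slot $t$ are independent and their mean number is at most $4\sqrt{b(W_t)}/\epsilon$. This bounds $\mathsf Eu_t^2$. Conditioning on a flag raises the mean divergence by the entropy of the flag, and these entropies sum to at most $8\sqrt{b(W_t)}/\epsilon$. This bounds $\mathsf E\beta_t$.

Finally, each reference antenna conveys at most $\log(1+p)\le\sqrt p$ nats at conditional input power $p$. The Cauchy–Schwarz inequality gives the last bound. ∎

*Lemma 3:* Let $V'$ consist of $V$ and variables generated from $(V,X^N)$ with fresh randomness. Suppose that $V'$ determines a family of flagged pairs, with $\bar v$ pairs per slot on average. Given $V'$, their channels and outputs carry at most $N\,O(\sqrt{\bar v\theta/\epsilon})$ nats about $X^N$.

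*Proof:* See Appendix B. ∎

For any observation $O$, independence of the messages gives $\sum_kI(U_k;O|V)\le I(U_1,\dots,U_n;O|V)$. For channel observations the latter equals $I(X^N;O|V)$. Theorem 1 and Lemma 3 with $\epsilon=1$ therefore yield the crude bound
$$\sum_kR_k=O(\theta). \tag{11}$$

## V. OPTIMALITY OF THRESHOLD FEEDBACK POLICIES

### A. Main Results

*Theorem 2:* For every $P>0$ there is a function $e_P(B)=o(\sqrt B)$ such that, for all $M$, all $\Lambda$ and all $B\ge1$,
$$R^\star(\Lambda,P,B)-(P+\sqrt P)B^{1/4}\ \le\ C(\Lambda,P,B)\ \le\ R^\star(\Lambda,P,B)+e_P(B).$$
The lower bound is achieved by time-sharing threshold policies.

If $\Lambda$ has on the order of $\sqrt B$ or more eigenvalues bounded away from zero, then $R^\star$ has order $\sqrt B$, and so $C/R^\star\to1$. For uncorrelated antennas, no condition on $M$ is needed.

To state this, put
$$g_P(l)=\frac{e^l-1}P+l,$$
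and let $l_P$ be the unique positive root of $e^l-2(e^l-1)/l=P$. Define
$$s^\star=\sqrt{\frac B{g_P(l_P)}},\qquad \kappa(P)=\frac{l_P}{\sqrt{g_P(l_P)}},\qquad 
R_{\rm homo}=\begin{cases}\kappa(P)\sqrt B,&M\ge s^\star,\\ M\,g_P^{-1}(B/M^2),&M<s^\star.\end{cases}$$

*Theorem 3:* For every $P>0$,
$$\lim_{B\to\infty}\ \sup_{M\ge1}\Big|\frac{C(I_M,P,B)}{R_{\rm homo}}-1\Big|=0.$$
Every rate below $R_{\rm homo}-l_P$ is achieved by a threshold policy with $\min(M,\lfloor s^\star\rfloor)$ beams of equal power and a single threshold.

Theorem 2 is proved in Subsection V-C, and Theorem 3 in Subsection VI-A.

### B. Decomposition and Gaussian Approximation

The first lemma reveals a little information about a random vector, after which its conditional law is stable under further conditioning.

*Lemma 4:* Let $X\in\mathbb R^d$ have a finite second moment, and let $a>0$. There is a random variable $S$ with the following properties, where $X^\circ=X-\mathsf E[X|S]$.

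(a) $I(X;S)\le2a\,\mathsf E|X|^2$.

(b) $a\,\mathsf E\big|\mathsf E[X^\circ|S,T]\big|^2\le I(X;T|S)$ for every random variable $T$.

(c) Almost surely, $\operatorname{Cov}(X|S)\preceq I/(2a)$ and $\operatorname{Var}(\langle X^\circ,AX^\circ\rangle|S)\le c_a\|A\|_F^2$ for all matrices $A$. Here $c_a=(1+\frac1{2a})^2/a$.

*Proof:* See Appendix C. ∎

For $\eta>0$, we measure how well a centered signal can be estimated from $\eta\theta$ nats by
$$\rho_\eta(X)=\sup\big\{\mathsf E\big|\mathsf E[X|T]\big|^2:\ I(X;T)\le\eta\theta\big\}.$$
The definition applies to any $X$ with a finite second moment. The next lemma is the central limit theorem behind the converse.

*Lemma 5:* Fix $c\ge1$ and $\eta>0$. Let $\xi\in\mathbb R^d$ be centered, with $d\le c\theta$, covariance $\Sigma\preceq cI$, and $\operatorname{Var}\langle\xi,A\xi\rangle\le c\|A\|_F^2$ for all $A$. Let $\chi$ be its characteristic function. Then every random vector $x$ with $|x|\le c$ satisfies
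$$\mathsf E\big|\chi(x)-e^{-\langle x,\Sigma x\rangle/2}\big|\le c'\sqrt{\rho_\eta(x)}+o(1).$$
Here $c'$ depends only on $c$, and $o(1)\to0$ as $\theta\to\infty$, uniformly for fixed $c$ and $\eta$.

*Proof:* See Appendix D. ∎

For a law $\Pi$ on $\mathbb C$, let $m_2(\Pi)$ be its second moment and $\hat\Pi$ its characteristic function. Put $\mathcal I(\Pi)=I(A;A+Z)$, where $A\sim\Pi$ and $Z\sim\mathcal{CN}(0,1)$.

*Lemma 6:* For each $\zeta>0$ there is a constant $c_\zeta$ such that
$$|\mathcal I(\Pi)-\mathcal I(\Pi')|\le\zeta\big(1+m_2(\Pi)+m_2(\Pi')\big)+c_\zeta\int_{\mathbb C}|\hat\Pi(\omega)-\hat\Pi'(\omega)|\,e^{-|\omega|^2}d\omega .$$

*Proof:* See Appendix E. ∎

The last lemma shows that threshold designs are extremal once the interference is Gaussian.

*Lemma 7:* Let $X\in\mathbb C^M$ be random with $p=\mathsf E|X|^2<\infty$. Let $\nu_1,\dots,\nu_u$ be laws with means $m_k$ and $\sum_kD(\nu_k\|\gamma)=\beta$. Put
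$$Y'_k=m_k^\dagger X+G_k+Z_k .$$
Given $X$, the $G_k$ are independent centered Gaussians, and $G_k$ has the same real $2\times2$ covariance as $h^\dagger X$ for $h\sim\nu_k$. Let $N_k(X)$ be the covariance of $Y'_k$ given $X$. Then some design has $\mathsf F\le\beta$, $\mathsf P\le\mathsf E[X^\dagger\Lambda^{-1}X]$ and
$$I(X;Y'_1,\dots,Y'_u)\le\mathsf R+\tfrac12\log(1+4\beta p)+\tfrac12\sum_k\big[\log\det\mathsf EN_k(X)-\mathsf E\log\det N_k(X)\big]. \tag{12}$$

*Proof:* See Appendix E. ∎

### C. Proof of Theorem 2

*1) Achievability:* The name reported for beam $i$ is a function of a geometric variable with parameter $\pi_i$. Its entropy is thus at most $1+\log(1/\pi_i)$. By (3), the load of a threshold policy is at most
$$\mathsf F+\sum_{i:\tau_i>0}\big(1-\log(1+\tau_i)\big). \tag{13}$$
As $n\to\infty$, every beam finds a MU with probability tending to one. Treating interference as noise then achieves rates approaching $\mathsf R$.

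Take any feasible time-sharing of designs, and switch off the beams with $\alpha_i\le B^{1/4}$. This loses at most $PB^{1/4}$ in rate and leaves at most $B^{3/4}$ beams on average. The load is then at most $B+B^{3/4}$. Running the scheme for a fraction $(1+B^{-1/4})^{-1}$ of the time meets the budget. By (4), this loses at most a further $\sqrt PB^{1/4}$.

*2) Side Information for the Converse:* Fix $\epsilon\in(0,1]$, $L\ge1$ and $\delta\in(0,1)$. Below, $o(1)$ tends to zero as $B\to\infty$ with the parameters fixed, uniformly in $M,\Lambda,n,N$, the policy and the code.

Reveal to all MUs the outputs $\Gamma^N$ and the indicators of the events $|X_t|>L$. Call a flagged pair *regular* if $|X_t|\le L$ and $b_{k,t}\le L\theta$. By (10) and the Markov and Cauchy–Schwarz inequalities, there are $O(\theta/(\epsilon L))$ other flagged pairs per slot on average. Reveal their channels and outputs as well.

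Now apply Lemma 4, with $a=\epsilon\theta$, to the conditional law of $X^N$ given $V$ and everything revealed. Let $S$ comprise all these variables and the one supplied by the lemma. By (10), Lemma 3 and Lemma 4(a),
$$I(X^N;S|V)\le N\theta\big[O(\epsilon)+O(\epsilon^{-1}L^{-1/2})+o(1)\big]. \tag{14}$$

Put $X_t^\circ=X_t-\mathsf E[X_t|S]$ and $Q_t=\mathsf E[X_t^\circ X_t^{\circ\dagger}|S]$. Lemma 4(c) gives $Q_t\preceq I/(\epsilon\theta)$. In slots with $|X_t|\le L$, we have $|X_t^\circ|\le2L$ and $\operatorname{tr}Q_t\le L^2$. A MU that knows $S$ and its channel can subtract the conditional mean, so we regard $X_t^\circ$ as the input.

Given $S$, the channels of the regular pairs keep their laws and are independent of each other and of the messages. For quantities $\Phi_{k,t}$ attached to these pairs, write
$$[\![\Phi]\!]=\frac1{N\theta}\,\mathsf E\sum_{(k,t)\text{ regular}}\Phi_{k,t}.$$
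By (10), $[\![1]\!]=O(1/\epsilon)$.

*3) A Gaussian Surrogate Channel:* Fix $S$ and a regular pair with channel $h$. Split $\mathbb C^M$ into the *top* space, spanned by the eigenvectors of $Q_t$ with eigenvalue above $\delta/\theta$, and its orthogonal complement, the *low* space. The top space has dimension at most $L^2\theta/\delta$.

Apply (6) conditionally on $h_{\rm top}$. This couples $h_{\rm low}$ with a standard Gaussian vector $g$ in the low space, independent of $h_{\rm top}$, so that $\mathsf E|h_{\rm low}-g|^2\le L\theta$. With $h'=h_{\rm top}+g$, this coupling and (6) give
$$\mathsf E|(h-h')^\dagger X_t^\circ|^2\le\delta L,\qquad \mathsf E|h^\dagger X_t^\circ|^2\le2L^2+2L/\epsilon. \tag{15}$$

Apply Lemma 4 to $h_{\rm top}$ with $a=\delta^2$, and call the resulting variable $K$. Let $\nu'$ be the law of $h'$ given $K$, with mean $m$ and real covariance $\Sigma$. By (6), $\mathsf E|h_{\rm top}|^2=O_L(\theta/\delta)$. Hence
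$$\mathsf E\,D(\nu'\|\gamma)\le b_{k,t}+I(h_{\rm top};K)\le b_{k,t}+O_L(\delta\theta). \tag{16}$$

Let $Y'=m^\dagger X_t^\circ+G+Z'$ be the output that Lemma 7 associates with $\nu'$, using fresh noise. These constructions are made independently for all regular pairs. Put
$$A_{k,t}=(K,h,h^\dagger X_t^\circ+Z),\qquad A'_{k,t}=(K,Y'),$$
and leave both empty for other pairs. We will show that $A'$ is nearly as informative as $A$.

*4) The Input Is Hard to Estimate:* Apply (7) to $U_k,A_k^N,A_k'^N$, conditionally on $S$. Let $\mathcal V_t$ be either $V_t$ or $(V_t,U_k)$, and let $\mu$ be the law of $X_t^\circ$ given $\mathcal V_t$. Given $S$, the variables $(h,h',K)$ of slot $t$ are independent of $(X_t^\circ,\mathcal V_t)$. We claim that, for each fixed $\eta>0$,
$$[\![\rho_\eta(\mu)]\!]\le O_\epsilon(\eta)+o(1). \tag{17}$$

Put $\Delta_k=(U_k,A_k^N,A_k'^N)$. By (15), each real or surrogate output carries $O_{\epsilon,L}(1)$ nats about the input. Together with (11), this gives
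$$\sum_kI(X^N;\Delta_k|S)=O_{\epsilon,L}(N\theta).$$

For each regular slot of MU $k$, generate $T_t$ from $(X_t^\circ,\mathcal V_t)$ by a channel that nearly attains $\rho_\eta(\mu)$, independently over $t$. Since $\mathcal V_t$ is a function of $(S,\Delta_k)$, each $T_t$ adds at most $\eta\theta$ nats to $\Delta_k$. Further conditioning can only increase the mean square of a conditional expectation. Lemma 4(b), applied to $(\Delta_k,(T_t)_t)$, therefore gives
$$\epsilon\theta\;\mathsf E\sum_{t\text{ regular}}\rho_\eta(\mu)\le I(X^N;\Delta_k|S)+\eta\theta\;\mathsf E\,\#\{\text{regular slots of }k\}.$$
Summing over $k$ proves (17).

*5) Comparison of the Two Channels:* Let $X\sim\mu$. For a fixed vector $h$, let $\Pi_h$ be the law of $h^\dagger X$. For fixed $K$, let $\Pi'$ be the law of $m^\dagger X+G$.

Each mutual information on the right of (7) is the output entropy given $V_t$ minus the output entropy given $(V_t,U_k)$. It thus suffices to bound $[\![\,|\mathcal I(\Pi_h)-\mathcal I(\Pi')|\,]\!]$ for both choices of $\mathcal V_t$.

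Fix $\omega\in\mathbb C$. Let $x=\bar\omega X$, and let $x^*$ be an independent copy. Let $\psi$ be the characteristic function of $h'-m$ given $K$, and put $\varphi(y)=e^{-\langle y,\Sigma y\rangle/2}$. Then
$$\hat\Pi_{h'}(\omega)=\mathsf E_x\,e^{i\langle h',x\rangle},\qquad \hat\Pi'(\omega)=\mathsf E_x\,e^{i\langle m,x\rangle}\varphi(x).$$
Expanding the square and averaging over $h'\sim\nu'$ gives
$$\mathsf E_{h'}|\hat\Pi_{h'}(\omega)-\hat\Pi'(\omega)|^2\le\mathsf E\big|\psi(x-x^*)-\psi(x)\varphi(x^*)-\varphi(x)\psi(-x^*)+\varphi(x)\varphi(x^*)\big|. \tag{18}$$

The low component of $h'-m$ is exactly Gaussian and independent of the top component. By Lemma 4(c), the top component satisfies the hypotheses of Lemma 5, with $c$ depending only on $L,\delta,\omega$.

The top components of $x$, $-x^*$ and $x-x^*$ each have $\rho_\eta\le4|\omega|^2\rho_\eta(\mu)$. So Lemma 5 lets us replace $\psi$ by $\varphi$ in (18), at a cost of $O_{L,\delta,\omega}(\sqrt{\rho_\eta(\mu)})+o(1)$. What remains is
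$$\mathsf E|\varphi(x-x^*)-\varphi(x)\varphi(x^*)|\le\mathsf E|\langle x,\Sigma x^*\rangle|=O_{L,\delta,\omega}\big(\sqrt{\rho_\eta(\mu)}\big).$$
For the last bound, take $T=(x^*,\operatorname{sign}\langle x,\Sigma x^*\rangle)$, which carries at most one bit about $X$.

Since $\eta$ in (17) is arbitrary, we conclude that $[\![\,|\hat\Pi_{h'}(\omega)-\hat\Pi'(\omega)|\,]\!]=o(1)$ for each $\omega$. By (15),
$$[\![\,|\hat\Pi_h(\omega)-\hat\Pi_{h'}(\omega)|\,]\!]\le|\omega|\,O_{\epsilon,L}(\sqrt\delta).$$
Also by (15), $[\![m_2(\Pi_h)+m_2(\Pi')]\!]=O_{\epsilon,L}(1)$, independently of $\delta$. Lemma 6 and dominated convergence now give, for every $\zeta>0$,
$$\sum_k\big[I(U_k;A_k^N|S)-I(U_k;A_k'^N|S)\big]\le N\theta\big[O_{\epsilon,L}(\zeta+c_\zeta\sqrt\delta)+o(1)\big]. \tag{19}$$

*6) Cooperation on the Surrogate Channel:* The pair $(\Gamma^N,O_k)$ is a function of $(S,A_k^N)$. Write $K_t$ and $Y'_t$ for the variables of all regular pairs in slot $t$. Independence of the messages given $V$, and memorylessness of the surrogate channel, give
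$$\sum_kI(U_k;S,A_k'^N|V)\le I(X^N;S|V)+\sum_tI(X_t^\circ;Y'_t|S,K_t). \tag{20}$$

In each slot with $|X_t|\le L$, also reveal
$$\tilde X_t=\big(\sqrt{\epsilon\theta}\,X_t^\circ+\mathcal{CN}(0,I),\ \lceil\theta|X^\circ_{t,\rm low}|^2\rceil\big).$$
This costs at most $\epsilon\theta P+O_L(1+\log\theta)$ nats per slot on average.

Each entry of $N_k(X_t^\circ)$ is a constant, plus a multiple of $|X^\circ_{t,\rm low}|^2$, plus a quadratic form $\langle y,Ay\rangle$ in $y=X^\circ_{t,\rm top}$. Here $\|A\|=O_\delta(1)$ and $\|A\|_F^2=O_{L,\delta}(\theta)$. Evaluating this form on the rescaled noisy copy of $y$ and subtracting the bias estimates it with mean square error
$$O\Big(\frac{|Ay|^2}{\epsilon\theta}+\frac{\|A\|_F^2}{(\epsilon\theta)^2}\Big)=o(1),$$
where $A$ is taken symmetric. So $N_k(X_t^\circ)$ has mean conditional variance $o(1)$ given $(S,K_t,\tilde X_t)$.

Apply Lemma 7 conditionally on these variables. Since $\log\det$ is Lipschitz on $\{N\succeq I/2\}$, the last term of (12) contributes $\theta\,o(1)$ per slot. By Jensen's inequality, so does the middle term.

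The resulting designs have average power at most $P$, since centering does not increase (1). By (10) and (16), their average feedback cost is at most $B(1+O_{\epsilon,L}(\delta)+o(1))$. Concavity of $R^\star$ and (4) then give
$$\frac1N\sum_tI(X_t^\circ;Y'_t|S,K_t)\le R^\star(\Lambda,P,B)+\theta\big[O(\epsilon)+O_{\epsilon,L}(\delta)+o(1)\big]. \tag{21}$$

Combine (9), (14) and (19)–(21), and let $N\to\infty$. We obtain
$$\limsup_{B\to\infty}\ \sup_{M,\Lambda}\frac{C-R^\star}{\sqrt B}\le O(\epsilon)+O(\epsilon^{-1}L^{-1/2})+O_{\epsilon,L}\big(\zeta+c_\zeta\sqrt\delta+\delta\big).$$
Let $\delta\to0$, then $\zeta\to0$, then $L\to\infty$, and finally $\epsilon\to0$. This completes the proof. ∎

## VI. APPLICATIONS AND DISCUSSION

### A. Uncorrelated Rayleigh Fading Channels

Theorem 2 leaves an optimization over beam powers and thresholds. Without correlation, the homogeneous choice solves it.

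*Lemma 8:* We have $l_P>1$ and $R^\star(I_M,P,B)\le R_{\rm homo}$.

*Proof:* See Appendix F. ∎

*Proof of Theorem 3:* Use $s=\min(M,\lfloor s^\star\rfloor)$ beams with $q_i=P/s$ and threshold $e^l-1$, where $l=\max(l_P,g_P^{-1}(B/M^2))$. Then $\mathsf F=s^2g_P(l)\le B$. Since $l>1$, the load (13) is at most $B$. The rate $sl$ is at least $R_{\rm homo}-l_P$, and $R_{\rm homo}\to\infty$ uniformly in $M$.

For the converse, fix a large constant $c$. If $M\ge\theta/c$, then $R_{\rm homo}$ has order $\theta$, so Theorem 2 and Lemma 8 apply.

If $M<\theta/c$, use Theorem 1 with $\epsilon=1$, and let the reference receiver and all flagged MUs cooperate. By (6) and (10), their stacked channel matrix $H$ has $\mathsf E\|H\|_F^2=O(M\theta+B)=O(B)$. For an input second-moment matrix $Q$, concavity in the singular values of $HQ^{1/2}$ gives
$$\log\det(I+HQH^\dagger)\le2M\log\Big(1+\frac{\|H\|_F\sqrt{\operatorname{tr}Q}}M\Big).$$
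Averaging yields $C\le M\log(B/M^2)+O(M)$. Also $R_{\rm homo}\ge M\log(B/M^2)-O(M)$. The ratio is therefore at most $1+O(1/\log c)$, and we let $c\to\infty$. ∎

When $M\ge s^\star$, the optimal threshold depends only on the SNR. A larger budget buys more beams, and antennas beyond $s^\star$ add nothing to first order.

| $P$ | Threshold $e^{l_P}-1$ | $s^\star/\sqrt B$ | $\kappa(P)$ |
|---|---|---|---|
| 0 dB | 8.1 dB | 0.345 | 0.691 |
| 10 dB | 13.8 dB | 0.423 | 1.358 |
| 20 dB | 22.1 dB | 0.386 | 1.966 |

At 0 dB, $l_P=2$ and $C\sim2\sqrt{B/(e^2+1)}$. When $M<s^\star$, all antennas are active and additional feedback raises the threshold.

### B. Why Does Thresholding Suffice?

The cost in $\mathsf F$ of serving one MU has two parts. The term $\alpha_i$ pays for gain on its own beam. The term $\sum_j\log(1+\alpha_iq_j)$ pays for suppressing the other streams. The proof of Lemma 7 shows that every conditional channel law pays at least these two prices. By (3), the name of a qualifying MU costs essentially no more.

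This is consistent with [6], where the reporting MUs are picked without regard to their channels. Once reporting may depend on the channel, the name of a well-chosen MU is as useful per nat as any description of a channel vector.

### C. Scope of the Results

The converse holds for every $n$, but the matching policy needs a large population, about $e^{B/s}$ MUs for $s$ beams. We do not determine the capacity for smaller populations.

The policy also needs a single winner per beam. A binary search over user indices, in which qualifying MUs send on-off signals, finds it in $\lceil\log_2(n+1)\rceil$ one-bit minislots; compare the splitting algorithms of [20]. This uses interaction, which the one-shot policies of [1] do not.

The converse assumes one channel use per fading state, and feedback that describes the current channel. The achievable rates remain valid for longer coherence blocks, but we have not proved that they are optimal there. Finally, the proof gives no rate of decay for $e_P(B)/\sqrt B$.

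## VII. CONCLUSIONS

We have found the first-order sum capacity of the Rayleigh fading vector broadcast channel under a total feedback budget, for arbitrary transmit correlation. Threshold policies were known to be the best way to operate opportunistic beamforming. We have shown that the resulting scheme is asymptotically the best way to use the feedback at all, among all policies and codes. For uncorrelated antennas, equal beam powers and one common threshold attain the whole feedback-capacity tradeoff.

## APPENDIX A
## THE REFERENCE RECEIVER

### A. Proof of Lemma 1

We use [13, Theorem 1.4]. Let $x_1,\dots,x_k$ be jointly Gaussian standard vectors with $\operatorname{Cov}(x_i,x_j)=m_{ij}I$ and all $m_{ij}\ge0$. Then $\Pr(x_i\in\mathcal A_i\text{ for all }i)$ does not decrease if the $\mathcal A_i$ are replaced by parallel half-spaces of the same Gaussian measures.

Apply this to the normalized subset sums, with every $\mathcal A_i=\mathcal A^c$. Let $z_j$ be independent real standard Gaussians, and choose $y$ with $\Pr(z_1>y)=\gamma(\mathcal A)$. Then $y\le\sqrt{\ell/50}$. The probability of not hitting $\mathcal A$ is at most
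$$\Pr\Big(\max_{\mathcal J}|\mathcal J|^{-1/2}\sum_{j\in\mathcal J}z_j\le y\Big)\le\Pr\Big(\ell^{-1/2}\sum_jz_j^+\le\sqrt{\ell/50}\Big).$$
The last sum is a 1-Lipschitz function of $z$ with mean above $0.398\sqrt\ell$. Gaussian concentration bounds the probability by $e^{-\ell/32}$.

### B. Proof of Lemma 2

If $b\ge r/4$, take $E=\mathbb C^M$. Otherwise let $f=d\nu/d\gamma$, and for $j\ge0$ put
$$E_j=\{2^jr<\log f\le2^{j+1}r\},\qquad \pi_j=\nu(E_j).$$
We have $f\log f-f+1\ge0$ everywhere, and $f\log f-f+1\ge\frac12f\log f$ when $\log f\ge2$. Hence $\sum_j2^j\pi_j\le2b/r$.

Let $E$ be the union of the $E_j$ with $\pi_j\ge4^{-j}/20$. Then $\pi\le2b/r<1/2$. Its binary entropy is at most
$$\pi+\sum_{E_j\subseteq E}\pi_j\log(20\cdot4^j)\le\frac{8b}r .$$

Put $\nu^0=\nu(\cdot|E^c)$. For a set $\mathcal A$, let $d=\log(1/\gamma(\mathcal A))$, and let $p_{\rm hit}$ be the probability that the reference receiver hits $\mathcal A$. We claim that
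$$\nu^0(\mathcal A)\le p_{\rm hit}+7be^{-10r}\,\mathbf 1\{d\le4r\}. \tag{22}$$

Suppose first that $2^{j+2}r<d\le2^{j+3}r$ for some $j\ge0$. Splitting $\mathcal A$ at $\log f=2^jr$ gives
$$\nu^0(\mathcal A)\le2\big(e^{-3\cdot2^jr}+4^{-j}/15\big)\le4^{-j}/5.$$
On the event $J\ge j+1$ we have $\ell\ge100d$. Lemma 1 then gives $p_{\rm hit}\ge4^{-j}/5$.

Suppose next that $d\le4r$, and put $v=\gamma(\mathcal A^c)$. Lemma 1 and the singleton subsets give
$$1-p_{\rm hit}\le\min(e^{-12r},v^{400r})\le ve^{-10r}.$$
If $\nu^0(\mathcal A^c)\ge v/4$, then (22) follows. Otherwise either $\pi\ge v/4$ or $\nu(\mathcal A^c)\le v/2$. In the first case, $b\ge v/4$. In the second, Jensen's inequality for $f\log f-f+1$ on $\mathcal A^c$ gives $b\ge v/7$. So $v\le7b$, and (22) follows again.

Now put $F(h)=I(U;h^\dagger X+Z)$, $Q=\mathsf EXX^\dagger$ and $p=\operatorname{tr}Q$. By data processing, $I(U;\Gamma)$ is at least the expected maximum of $F$ over the normalized subset sums. This expected maximum is the integral over $y>0$ of the probability of hitting $\{F>y\}$.

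We have $F(h)\le h^\dagger Qh$ and $\gamma(h^\dagger Qh>y)\le2e^{-y/(2p)}$. Thus $\{F>y\}$ has $d\le4r$ only if $y\le10rp$. Integrating (22) over $y$ proves (8).

## APPENDIX B
## PROOF OF LEMMA 3

Condition on $V'$, and consider a slot with $v$ selected MUs. Let $H$ be their channel matrix, let $Q$ be the input second-moment matrix, and put $p=\operatorname{tr}Q$. The slot conveys at most $\mathsf E\log\det(I+HQH^\dagger)$ nats.

Since $\log(1+x^2)\le2\sqrt x$, this is at most $2(v\,\mathsf E\|HQ^{1/2}\|_*)^{1/2}$, where $\|\cdot\|_*$ is the nuclear norm. Couple $H$ to a standard Gaussian matrix $G$ by (6). Then
$$\mathsf E\|HQ^{1/2}\|_*\le\sqrt v\,\mathsf E\|GQ^{1/2}\|_F+\sqrt p\,\mathsf E\|H-G\|_F\le\sqrt p\,\big(v+\sqrt{\beta_t}\big).$$
By Hölder's inequality and (10), the average over slots and over $V'$ is at most $2\bar v^{1/2}P^{1/4}\,O(B/\epsilon^2)^{1/4}$, as required.

## APPENDIX C
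## PROOF OF LEMMA 4

Put $\Psi(\Sigma)=\operatorname{tr}\Sigma+\log\det(I+\Sigma)$. Choose $S$ to minimize
$$I(X;S)+a\,\mathsf E\,\Psi(\operatorname{Cov}(X|S)).$$

To see that a minimizer exists, identify $S$ with the conditional law that it induces, and give laws the quadratic Wasserstein topology. The distributions of $S$ whose barycenter is the law of $X$ form a compact set, by uniform integrability of $|X|^2$. The objective is lower semicontinuous on this set.

Comparing with a constant $S$ gives (a). Comparing with $(S,T)$ gives
$$I(X;T|S)\ge a\,\mathsf E\big[\Psi(\operatorname{Cov}(X|S))-\Psi(\operatorname{Cov}(X|S,T))\big]. \tag{23}$$
The $\log\det$ part of the right side is nonnegative, by concavity and monotonicity. The trace part gives (b).

For (c), work conditionally on $S$, with covariance $\Sigma$. Let $\phi(X)$ be bounded and centered, and let $T=\pm1$ with probabilities $(1\pm t\phi(X))/2$. Put $v=\mathsf E[\phi X^\circ]$ and $\Delta=\mathsf E[\phi X^\circ X^{\circ\top}]$. The two conditional covariances are $\Sigma\pm t\Delta-t^2vv^\top$. The terms of order $t^2$ in (23) yield
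$$\frac{\mathsf E\phi^2}{2a}\ge|v|^2+\frac12\big\|(I+\Sigma)^{-1/2}\Delta(I+\Sigma)^{-1/2}\big\|_F^2 .$$
This holds almost surely for a countable dense family of functions $\phi$. By duality in $L^2$, the first term gives $\Sigma\preceq I/(2a)$, and the second then gives the variance bound.

## APPENDIX D
## PROOF OF LEMMA 5

Define $w(y)=\nabla\chi(y)+\chi(y)\Sigma y$, which vanishes when $\xi$ is Gaussian. Inner products with complex vectors are extended bilinearly. Differentiating $e^{s^2\langle x,\Sigma x\rangle/2}\chi(sx)$ in $s$ gives
$$\big|\chi(x)-e^{-\langle x,\Sigma x\rangle/2}\big|\le\int_0^1|\langle x,w(sx)\rangle|\,ds. \tag{24}$$
Fix $s$ and put $y=sx$. We show that $w(y)$ can be estimated from $\eta\theta$ nats of information about $x$. In this appendix, $O(\cdot)$ may depend on $c$ and $\eta$.

The hypotheses imply that, for $|\phi|\le1$,
$$|\mathsf E[\xi\phi]|^2\le c\,\mathsf E|\phi|^2,\qquad \|\mathsf E[(\xi\xi^\top-\Sigma)\phi]\|_F^2\le c. \tag{25}$$
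In particular, $|w(y)|\le2c^2$.

Let $\xi^*$ be an independent copy of $\xi$. The variance hypothesis, with $A=\xi^*\xi^{*\top}$ and with $A=I$, gives $\mathsf E\langle\xi,\xi^*\rangle^4=O(\theta^2)$. It also shows that $\mathcal T=\{|\xi|^2\le2c^2\theta\}$ has probability at least $1-1/\theta$.

Let $z=y+\sigma g$, where $g$ is a real standard Gaussian vector and $\sigma^2=c^2/(\eta\theta)$. Then $I(x;z)\le\eta\theta/2$. Define
$$\mathcal G(z)=\mathsf E_\xi\big[i\xi\,\mathbf 1_{\mathcal T}\,e^{i\langle\xi,z\rangle+\sigma^2|\xi|^2/2}\big].$$
Write $e^{i\sigma\langle\xi,g\rangle+\sigma^2|\xi|^2/2}=1+i\sigma\langle\xi,g\rangle+R_\xi$. A Gaussian integral gives
$$\mathsf E_g\big[R_\xi\overline{R_{\xi^*}}\big]=e^u-1-u,\qquad u=\sigma^2\langle\xi,\xi^*\rangle .$$
For fixed $y$, the three summands contribute to $\mathcal G(z)$ as follows.

- The constant contributes $\nabla\chi(y)+O(\theta^{-1/2})$, by (25).
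- The linear term contributes $-(\chi(y)\Sigma+D)(z-y)$, where $\|D\|_F=O(1)$ by (25) and $\Pr(\mathcal T^c)\le1/\theta$. Moreover, $\mathsf E|D(z-y)|^2=\sigma^2\|D\|_F^2=O(1/\theta)$.
- The remainder has mean square at most $O(\sigma^4)\,\mathsf E|\langle\xi,\xi^*\rangle|^3=O(\theta^{-1/2})$, because $u$ is bounded when both copies lie in $\mathcal T$.

Therefore $\mathcal G(z)+\chi(y)\Sigma z=w(y)+o(1)$ in mean square.

Let $\tilde\chi$ be $\chi(y)$ quantized to accuracy $1/\theta$. Since $\mathsf E|\Sigma z|^2=O(1)$, the vector $\tilde w=\mathcal G(z)+\tilde\chi\,\Sigma z$ also equals $w(y)+o(1)$ in mean square.

Let $T$ consist of $z$, $\tilde\chi$, and the signs of the real and imaginary parts of $\langle x,\tilde w\rangle$. Then $I(x;T)\le\eta\theta/2+O(\log\theta)\le\eta\theta$ for large $\theta$. Hence
$$\mathsf E|\langle x,\tilde w\rangle|\le2\,\mathsf E\big[\,|\mathsf E[x|T]|\,|\tilde w|\,\big]\le4c^2\sqrt{\rho_\eta(x)}+o(1).$$
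All errors are uniform in $s$, so (24) completes the proof.

## APPENDIX E
## THE GAUSSIAN SURROGATE

### A. Proof of Lemma 6

Since $0\le\mathcal I(\Pi)\le\log(1+m_2(\Pi))$, the claim holds when $m_2(\Pi)+m_2(\Pi')$ exceeds a constant depending on $\zeta$.

The laws with second moment at most that constant form a weakly compact set, and the integral in the lemma metrizes it. The functional $\mathcal I$ is continuous on this set. Indeed, weak convergence gives pointwise convergence of the bounded densities of $A+Z$, and the moment bound makes the tails of their entropy integrals uniformly small. Uniform continuity and boundedness of $\mathcal I$ finish the proof.

### B. Proof of Lemma 7

For each $k$, take the two unit complex numbers $\omega$ along orthogonal eigenvectors of $\mathsf EN_k(X)$, and form the real outputs $\sqrt2\langle\omega,Y'_k\rangle$. Each corresponds to the real channel vector $\sqrt2\,\omega h$, whose divergence from $\mathcal N(0,I_{2M})$ is $D(\nu_k\|\gamma)$.

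Index these $2u$ real users by $l$, with means $\mu_l$, covariances $\Sigma_l$ and divergences $D_l$. Thus $\sum_lD_l=2\beta$. Let $Q=\mathsf EXX^\top$ in real coordinates, and put
$$n_l=1+\operatorname{tr}(\Sigma_lQ),\qquad t_l=\frac{|\mu_l|^2}{n_l},\qquad A=\sum_l\frac{\mu_l\mu_l^\top}{n_l}.$$

The noises of the real users are uncorrelated with each other and with $X$, and they have variances $n_l$. Bound the output entropy by that of a Gaussian with the same second moments. This bounds the mutual information by $\frac12\log\det(I+AQ)$ plus the last term of (12).

Let $a_i$ and $x_i$ be the eigenvalues of $A$ and $Q$ in decreasing order. Log-majorization of the eigenvalues of a product [21] gives
$$\tfrac12\log\det(I+AQ)\le\tfrac12\sum_{i=1}^{2M}\log(1+a_ix_i)\le\tfrac12\log(1+a_1x_1)+\sum_{i=1}^M\log(1+a_{2i}x_{2i}). \tag{26}$$

Next, Gaussian laws minimize divergence for a given mean and covariance. Using $|\mu_l|^2=t_l+t_l\operatorname{tr}(\Sigma_lQ)$, we get
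$$2D_l\ge t_l+\operatorname{tr}\big(\Sigma_l(I+t_lQ)\big)-2M-\log\det\Sigma_l\ge f(t_l),$$
where $f(t)=t+\log\det(I+tQ)$.

The $t_l$ are the diagonal entries of a Gram matrix whose nonzero eigenvalues are the nonzero $a_i$. Since $f$ is concave and $f(0)=0$, majorization of the diagonal by the spectrum [21] gives
$$\sum_{i=1}^{2M}\Big[a_i+\sum_{j=1}^{2M}\log(1+a_ix_j)\Big]=\sum_if(a_i)\le\sum_lf(t_l)\le4\beta. \tag{27}$$

Take $\alpha_i=a_{2i}/2$ and $q_j=2x_{2j}$. Then $\mathsf R$ is the last sum in (26). By monotonicity of the eigenvalues, $4\mathsf F$ is at most the left side of (27). The rearrangement inequality for traces gives
$$\mathsf P\le\sum_{j=1}^{M}\frac{x_{2j-1}+x_{2j}}{\lambda_j}\le\mathsf E[X^\dagger\Lambda^{-1}X].$$
Finally, $a_1x_1\le4\beta p$.

## APPENDIX F
## PROOF OF LEMMA 8

Fix $p>0$. The ratio $l^2/g_p(l)$ is stationary exactly when
$$p=e^l\big[1-2(1-e^{-l})/l\big].$$
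The bracket is increasing in $l$ and negative at $l=1$. So there is a unique root $l_p>1$, it increases with $p$, and it maximizes the ratio. The maximum is $\kappa^2(p)$. Define
$$\Phi(l,p)=\begin{cases}l^2/\kappa^2(p),&l\le l_p,\\ g_p(l),&l\ge l_p.\end{cases}$$
Then $\Phi(l,p)\le g_p(l)$. By stationarity and the envelope theorem, $\Phi$ is continuously differentiable. It increases in $l$ and decreases in $p$. We need two convexity properties.

First, $y\mapsto\Phi(\sqrt y,p)$ is convex. It is linear up to $l_p^2$. Beyond that point, convexity amounts to $(l-1)e^l\ge p$, which holds at $l=l_p$ and hence for larger $l$.

Second, $\Phi$ is jointly convex. The Hessian of $g_p(l)$ in $(l,p)$ is positive semidefinite when $e^l\ge2$. On the other piece, it suffices that $\kappa^2$ be concave. At $l=l_p$, the envelope theorem gives
$$\Big(\frac{d\kappa^2}{dp}\Big)^{-1}=\frac{(le^l-e^l+1)^2}{l^2(e^l-1)}=l\,\Bigg(\frac{\int_0^1ve^{lv}dv}{\int_0^1e^{lv}dv}\Bigg)^2\int_0^1e^{lv}dv .$$
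Each factor increases with $l$, so $\kappa^2$ is concave. The two convex pieces have matching gradients along their common boundary, so $\Phi$ is convex.

Now take a design with $\sum_jq_j=p$, and put $l_i=\log(1+\tau_i)$. With $\phi(x)=x/p+\log(1+x)$, we have $\mathsf F=\sum_{i,j}\phi(\alpha_iq_j)$. The arithmetic-geometric mean inequality gives
$$\phi(\alpha_iq_j)+\phi(\alpha_jq_i)\ge2\phi(\sqrt{\tau_i\tau_j}).$$
Concavity of $u\mapsto\log\log(1+e^u)$ gives $\log(1+\sqrt{\tau_i\tau_j})\ge\sqrt{l_il_j}$. The products $l_il_j$ average to $(\mathsf R/M)^2$, so the first convexity property yields
$$\mathsf F\ge\sum_{i,j}g_p\big(\sqrt{l_il_j}\big)\ge M^2\,\Phi(\mathsf R/M,p).$$
Designs with $p=0$ have zero rate and are covered by setting $\Phi(0,0)=0$.

Averaging over a time-sharing and using joint convexity gives $B\ge M^2\Phi(R^\star/M,P)$. By its definition, $R_{\rm homo}$ satisfies this relation with equality, which proves the lemma.
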